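\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sm}{\setminus}
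\DeclareMathOperator{\far}{far}

\title{The Erd\H{o}s--Menger theorem for arbitrary sets of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polat, Bruhn, Diestel and Stein, and Reich extended Menger's theorem to sets $A$ and $B$ of vertices and ends. All of them assume that no end in one set lies in the closure of the other.

We remove this assumption for undirected graphs, in the strong form of Aharoni and Berger. If $A$ and $B$ merely have no end in common, there is a family of disjoint tracks between them such that every finite set of tracks can be met by choosing one vertex from each track of the family. In particular, the family is strongly maximal. For digraphs this is false. As an application, we obtain an Erd\H{o}s--Menger version of Halin's ray theorem.
\end{abstract}

\maketitle

\section{Introduction}

By Menger's theorem~\cite{menger}, two sets of vertices can be linked by as many disjoint paths as it takes vertices to separate them. When this number is infinite, the equality says little about the graph. Erd\H{o}s therefore conjectured a structural version, which was proved by Aharoni and Berger. A \emph{transversal} of a family of disjoint subgraphs is a set that consists of one vertex from each of them.

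\begin{theorem}[\cite{AB}]\label{thm:AB}
For any two sets $A$ and $B$ of vertices of a graph, there is a family of disjoint $A$--$B$~paths with a transversal that meets every $A$--$B$~path.
\end{theorem}

It has long been asked what remains of these theorems when $A$ and $B$ may contain \emph{ends}, that is, classes of rays that no finite set of vertices separates. Paths are then replaced by tracks. An \emph{$A$--$B$~track} is an oriented path, ray or double ray that begins in a vertex or end of $A$ and terminates in a vertex or end of $B$, such that no vertex except its first lies in $A$ and no vertex except its last lies in $B$. We write $\hat A$ for $A$ together with all vertices that dominate an end in $A$. The pair $(A,B)$ is \emph{dispersed} if, for every end in $A\cup B$, some finite set of vertices meets all $A$--$B$~tracks with a tail in that end.

Building on work of Zelinka~\cite{zelinka} and Halin~\cite{halin74} on locally finite graphs, Polat~\cite{polat} proved that for dispersed pairs the maximum number of disjoint $\hat A$--$\hat B$~tracks is the minimum size of a separator. Diestel~\cite{diestel03} for countable graphs, and Bruhn, Diestel and Stein~\cite{BDS} in general, extended \autoref{thm:AB} to ends. They use each end at most once, allow ends in the separator, and assume that each of $A$ and $B$ avoids the closure of the other. Recently, Reich~\cite{reich} carried Polat's theorem over to dispersed pairs in digraphs, and asked for a strengthening in the manner of \autoref{thm:AB}.

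These separation hypotheses cannot simply be deleted, as Figure~\ref{fig:comb} shows. Nor is it enough to admit ends to the separator. Attach a leaf to every vertex of the infinite binary tree, let $A$ be the set of these leaves and $B$ the set of all ends. A separator that selects one vertex or end from each of a family of disjoint tracks has to select the end every time, and then it misses uncountably many ends.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[orange,thick,rounded corners=0.25cm] (-0.4,0.7) rectangle (6.4,1.3);
\node[orange] at (-0.8,1) {$A$};
\draw (0,0)--(5.4,0); \draw[dotted,thick] (5.4,0)--(6.4,0);
\draw[dotted,thick] (5.4,1)--(6.1,1);
\foreach \x in {0,1.2,2.4,3.6,4.8}{\draw (\x,0)--(\x,1); \fill (\x,0) circle (1.5pt); \fill (\x,1) circle (1.5pt);}
\node at (7.4,0) {$B=\{\omega\}$};
\end{tikzpicture}
\caption{Any two $A$--$B$~tracks meet, but no finite set meets all of them.}
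\label{fig:comb}
\end{figure}

In the figure, however, any \emph{finitely many} tracks have a common vertex. This is the form of the duality that survives. Call a family $\cT$ of disjoint tracks \emph{strongly maximal} if $|\cT'\sm\cT|\le|\cT\sm\cT'|$ for every family $\cT'$ of disjoint tracks. Our main result is:

\begin{theorem}\label{thm:main}
Let $G$ be a graph, and let $A$ and $B$ be sets of vertices and ends of $G$ that have no end in common. Then there is a family $\cT$ of disjoint $\hat A$--$\hat B$~tracks such that every finite set of $\hat A$--$\hat B$~tracks is met by a transversal of $\cT$. In particular, $\cT$ is strongly maximal.

If $(\hat A,\hat B)$ is dispersed, then a single transversal of $\cT$ meets all $\hat A$--$\hat B$~tracks.
\end{theorem}
\noindent
The graph may have any cardinality, and $A$ and $B$ may both be dense in its end space. The last sentence of the theorem is the Erd\H{o}s--Menger form of Polat's theorem, and is close to the result of~\cite{BDS}. The new case is the one without dispersedness. The nearest earlier results that we know in this case are Carmesin's theorem on linking a set of vertices to the closure of another~\cite{carmesin}, and the theorem of Gollin and Heuer on rays that devour a single end~\cite{GH}.

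Neither the dominating vertices nor the condition on common ends can be dropped. Moreover, the theorem fails for digraphs (Examples~\ref{ex:dom}--\ref{ex:digraph}). It does not address Reich's question on dispersed pairs in digraphs.

The difficulty is that rays to $B$ cannot be separated from $A$ in advance. We push a cut from $B$ towards $A$ as far as it will go, using the waves of~\cite{AB} in the opposite direction. The rays to $B$ that are left on the side of $A$ are then shown, by Gallai's alternating paths~\cite{gallai} as adapted to rays in~\cite{reich}, to be fed from $A$ arbitrarily far out. Such rays are never cut off. Instead we construct tracks so that any $k$ disjoint rays among them meet at least $k$ tracks. This Hall-type condition takes the place of the missing part of the separator (\autoref{thm:solution}).

As an application, we show that for every set of undominated ends there is a strongly maximal family of disjoint rays in these ends. Our counterexample for digraphs uses an infinite chain in the order on their ends (see~\cite{reich}), which suggests:

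\begin{problem}
Does \autoref{thm:main} hold for digraphs in which no two distinct ends are comparable?
\end{problem}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:ray} contains a version of Menger's theorem for one ray. We establish the Hall-type condition for a single end in Section~\ref{sec:one} and for many ends in Section~\ref{sec:many}. Section~\ref{sec:sink} constructs the cut. \autoref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:application} gives the application and the examples.

\section{Notation and basic facts}\label{sec:notation}

We follow~\cite{diestel}. For a set $F$ of vertices, $N(F)$ is the set of its neighbours outside $F$, and $N[F]:=F\cup N(F)$. When we say that something meets a family $\cP$ of subgraphs, or write $G-\cP$, we refer to the union of their vertex sets.

Let $\omega$ be an end of $G$. For finite $X\subseteq V(G)$, the component of $G-X$ that contains tails of the $\omega$-rays is denoted by $C(X,\omega)$ and called an \emph{$\omega$-region}. A vertex $v$ \emph{dominates} $\omega$ if $v\in C(X,\omega)$ for every finite $X\not\ni v$. We write $\omega\in\partial F$ if every $\omega$-region meets $F$. If $\omega\notin\partial F$, then every $\omega$-ray meets $F$ only finitely often. An infinite set $F$ \emph{converges} to $\omega$ if every $\omega$-region contains all but finitely many of its vertices. In this case $\partial F=\{\omega\}$, and every ray that meets $F$ infinitely often lies in $\omega$.

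A set $\Psi$ of ends of $G$ is also regarded as a set of ends of any subgraph $H$, namely those contained in an end from $\Psi$. A vertex that dominates such an end in $H$ dominates the corresponding end of $G$.

A \emph{string} is a path, ray or double ray with one of its two orientations. Rays oriented towards their last vertex are \emph{in-rays}, and the others are \emph{out-rays}. Let $\Sigma$ be a set of vertices and ends. A string \emph{begins in} $\Sigma$ if its first vertex lies in $\Sigma$, or if it has an initial segment that is an in-ray in an end from $\Sigma$. \emph{Terminating in} $\Sigma$ is defined symmetrically. A \emph{$\Sigma$--$\Psi$~string} begins in $\Sigma$ and terminates in $\Psi$. A \emph{$\Sigma$-lead} is a string that begins in $\Sigma$ and has a last vertex, its \emph{tip}. A connected graph that contains a $\Sigma$-lead contains one with any prescribed tip.

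\begin{lemma}\label{lem:closure}
Let $\omega$ be an end of $G$.
\begin{enumerate}
\item Let $\cP$ be a family of disjoint connected subgraphs with $\omega\notin\partial P$ for all $P\in\cP$, and let $\omega\notin\partial F$. Then some $\omega$-region avoids all members of $\cP$ that meet $F$.
\item If $K$ is connected and $\omega\in\partial N[K]$, then $K$ contains an $\omega$-ray or a vertex dominating~$\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $C(X,\omega)$ avoid $F$. A member that meets both $F$ and $C(X,\omega)$ meets $X$, so there are only finitely many such members.

(ii) There is a comb with spine in $\omega$ and teeth in $N[K]$, and its set $F$ of teeth converges to $\omega$. Extend a spanning tree of $K$ by adding the vertices of $N(K)$ as leaves, and apply the star--comb lemma~\cite{diestel} to $F$ in this tree. The centre of a star lies in $K$ and dominates $\omega$. The spine of a comb lies in $\omega$ and has a tail in $K$.
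\end{proof}

A set $U\subseteq V(G)$ has \emph{finite adhesion} if every component of $G-U$ has finite neighbourhood. Then for each end $\omega\notin\partial U$ one of these components is an $\omega$-region, and we say that $\omega$ \emph{lives} in it. We need the envelopes of Kurkofka and Pitz, taken in each component of $G$.

\begin{lemma}[{\cite[Theorem~3.2]{KP}}]\label{lem:envelope}
Every $U\subseteq V(G)$ has an \emph{envelope}: a set $U^*\supseteq U$ of finite adhesion with $\partial U^*=\partial U$.
\end{lemma}

Finally, let $\Psi$ be a set of ends and $H$ a subgraph. A family $\cW$ of disjoint strings is \emph{$\Psi$-tight in $H$} if, for every $k\in\N$, any $k$ disjoint rays of $H$ in ends from $\Psi$ together meet at least $k$ members of $\cW$. Finitely many rays are \emph{settled} if they meet only finitely many members of $\cW$, and each of them meets each member either infinitely often or not at all. Rays that meet only finitely many members have settled tails. Hence it suffices to check tightness for settled rays, and in doing so we may pass to further tails. A settled $\omega$-ray meets only members that have a tail in $\omega$.

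\section{Linking a set of vertices to a ray}\label{sec:ray}

Let $D$ be a digraph and $Q$ an out-ray in $D$. In this section all paths and rays are directed. For a finite set $Y$, let $\far(Y)$ be the set of vertices from which a path in $D-Y$ leads to the infinite component of $Q-Y$. We say that $Y$ \emph{cuts} $X$ if $X\cap\far(Y)=\emptyset$. We call $Q$ \emph{undominated} if every vertex $v$ is cut by a finite set $Y_v\not\ni v$. Then
\begin{equation}\label{eq:cut}
\text{every finite set $X$ is cut by a finite set disjoint from $X$,}
\end{equation}
namely by $\bigcup_{v\in X}Y_v\sm X$, as one sees by considering the last vertex of a path in $X$.

An out-ray \emph{approaches} $Q$ if it sends infinitely many disjoint paths to $Q$. If such a ray avoids $Y$, it lies in $\far(Y)$. A finite set is \emph{linked} if its vertices are the first vertices of disjoint out-rays approaching $Q$. Part (i) of the next lemma is in essence a special case of Reich's theorem~\cite{reich}. We include a short proof.

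\begin{lemma}\label{lem:menger}
Let $Q$ be undominated, let $X$ be cut by some finite set, and let $Y$ be a smallest such set.
\begin{enumerate}
\item $X$ has a linked subset of size $|Y|$.
\item If $J\subseteq X$ is linked and $|J|<|Y|$, then $J\cup\{w\}$ is linked for some $w\in X\sm J$.
\end{enumerate}
\end{lemma}
\noindent
Note that each of the rays in (i) contains exactly one vertex of $Y$, and runs in $\far(Y)$ after it.

\begin{proof}
(i) Let $k:=|Y|$. A \emph{position} consists of a $k$-set $T$, a set $F$ disjoint from $T$ that contains a tail of $Q$, and $k$ disjoint paths from $X$ to $T$ avoiding $F$, such that no set of fewer than $k$ vertices cuts $T$ in $D[T\cup F]$.

The sets $Y$ and $\far(Y)$ give a position. Indeed, the paths exist by Menger's theorem, since a set separating $X$ from $Y$ cuts $X$. A set cutting $Y$ in $D[Y\cup\far(Y)]$ also cuts $X$, because a path from $X$ to a late vertex of $Q$ runs in $\far(Y)$ after its last vertex in $Y$. By the same argument, if a $k$-set $Y'$ cuts $T$ in $D[T\cup F]$, we can extend our paths and advance from $(T,F)$ to the position $(Y',\far(Y'))$, computed in $D[T\cup F]$.

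We claim that for any vertex $x\in F$ we can advance, extending the paths and shrinking $T\cup F$ and $F$, to a position with $x\notin F$. If $D[T\cup F]$ has no path from $T$ to $x$, simply delete $x$ from $F$. Otherwise let $P$ be a shortest such path, with first edge $tw$, and use induction on its length. If extending the path that ends in $t$ by $tw$ gives a position $(T-t+w,F-w)$, we go there. If not, some set of fewer than $k$ vertices cuts $T-t+w$ in $D[(T-t)\cup F]$. Adding $t$ to it gives a set $Y'$ that cuts $T+w$ in $D[T\cup F]$. So $|Y'|=k$, and we advance to $(Y',\far(Y'))$. If $x\in\far(Y')$, then $wPx$ meets $Y'$, as $w\notin\far(Y')$, and it runs in $\far(Y')$ after its last vertex in $Y'$. In both cases $x$ has left $F$ or come closer. This proves the claim.

In a position, each $t\in T$ sends a path to $Q$ in $D[\{t\}\cup F]$, since $T-t$ does not cut $T$. Let $Z$ be the vertex set of $k$ such paths, and let $Z'$ be a finite set disjoint from $Z$ that cuts $Z$. Advance until $F$ avoids $Z\cup Z'$. Then $T$ avoids $Z$ too, as each vertex of $T$ reaches late vertices of $Q$ through $F$. Repeating this forever turns our paths into $k$ disjoint out-rays approaching $Q$.

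(ii) Let $J'\subseteq X$ be linked with $|J'|>|J|$. Suppose that for no $w\in J'\sm J$ the set $J+w$ is linked. By (i), $J+w$ is then cut by a set $Y_w$ of size at most $|J|$. Let $Q'$ be a tail of $Q$ that avoids all these sets. By Menger's theorem, each of $J$ and $J'$ can be joined to $V(Q')$ by disjoint paths, one from each of its vertices. The sets that can be so joined in the finite union of these paths are the independent sets of a matroid~\cite{perfect}. Hence some $J+w$ can be joined to $V(Q')$, and one of these $|J|+1$ paths avoids $Y_w$, a contradiction.
\end{proof}

We apply this to an undominated end $\omega$ of a graph by directing all edges both ways and taking $Q\in\omega$. The rays approaching $Q$ are then the $\omega$-rays.

\section{The special case of a single end}\label{sec:one}

In this section and the next, $H$ is a graph and $\Sigma$ is a set of vertices and ends of $H$. An end $\omega$ is \emph{supplied} if every $\omega$-region contains a $\Sigma$-lead.

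\begin{lemma}\label{lem:one}
Let $\omega\notin\Sigma$ be an undominated, supplied end of $H$. Then there is an $\omega$-tight family of disjoint $\Sigma$--$\omega$~strings. If a $\Sigma$-lead $P$ is an initial segment of some $\Sigma$--$\omega$~string, the family can be chosen so that one member extends $P$.
\end{lemma}
\noindent
As in~\cite{GH}, we fix initial segments step by step and keep them extendable. The new point is to make all the strings begun so far pass through a bottleneck, one vertex each, with new strings closing it off.

\begin{proof}
We may assume that $H$ is connected. By~\eqref{eq:cut}, for every non-empty finite set $Z_0$ there is a finite connected set $Z_1\subseteq C(Z_0,\omega)$ that meets every $\omega$-ray starting in $Z_0$. Then $C(Z_1,\omega)\subseteq C(Z_0,\omega)$. Iterating this gives a \emph{defining sequence} $Z_0,Z_1,\dots$ of disjoint sets. Every path from $Z_0$ to $C(Z_i,\omega)$ meets each of $Z_1,\dots,Z_i$, so the regions $C(Z_i,\omega)$ have empty intersection. Hence $\bigcup_iZ_i$ converges to $\omega$, and every $\omega$-ray meets all but finitely many $Z_i$.

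Call a finite family of disjoint $\Sigma$-leads \emph{extendable} if its members are initial segments of disjoint $\Sigma$--$\omega$~strings. Note that $\omega\notin\partial P$ for every $\Sigma$-lead $P$.

\begin{claim}\label{clm:wall}
Let $\cP$ be extendable and $X$ finite. Then there is an extendable family, consisting of an extension of each member of $\cP$ and of some new members, such that every $\omega$-ray starting in $X$ meets a new member or contains the tip of one of the extensions.
\end{claim}
\begin{claimproof}
Let $T$ be the set of tips of $\cP$ and $k:=|T|$. Enlarge $X$ so that it is non-empty, contains $T$, and $C(X,\omega)$ avoids $\cP$. Take a defining sequence with $Z_0=X$, and put $C:=C(Z_{k+1},\omega)$.

First, we find disjoint $\Sigma$-leads $P_1,\dots,P_m$ in $C$ that together meet every $\omega$-ray starting in $X$. Consider the vertices $z\in Z_{k+2}$ in turn. Suppose that an $\omega$-ray in $C$ starts at $z$ and avoids the leads chosen so far. Some $\omega$-region in $C$ avoids these leads as well. It contains a $\Sigma$-lead, so its union with the ray contains a $\Sigma$-lead with tip $z$, which we add. The resulting leads suffice, since every $\omega$-ray from $X$ has a tail in $C$ that starts in $Z_{k+2}$.

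Second, we find initial segments $P_j'$ of the $P_j$, possibly empty, and a $k$-set $Y$ such that
\begin{enumerate}[label=(\alph*)]
\item $W:=Y\cup\bigcup_jV(P'_j)$ meets every $\omega$-ray starting in $X$, and
\item $\cP$ extends to disjoint $\Sigma$--$\omega$~strings that avoid all $P_j'$ and contain one vertex of $Y$ each, at or after the old tip.
\end{enumerate}
If $k=0$, take $P_j':=P_j$. Otherwise let $H^\circ$ arise from $H$ by deleting all vertices of $\cP$ except the tips. The set $T$ is linked in $H^\circ$, by rays that meet each $P_j$ finitely often. So we can choose maximal initial segments $P'_j$ such that $T$ is linked in $H':=H^\circ-\bigcup_jP_j'$. Not all $P_j'$ equal $P_j$, so there is a vertex $w\in C$ such that $T$ is not linked in $H'-w$. By \autoref{lem:menger}, some $k$-set $Y\ni w$ cuts $T$ in $H'$. Each of the rays linking $T$ in $H'$ contains exactly one vertex of $Y$, which gives (b).

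One of the connected sets $Z_1,\dots,Z_{k+1}$, say $Z_i$, avoids $Y$. The linking ray through $w$ meets $Z_i$ before $w$. So $Z_i$ can be reached from $T$ in $H'-Y$, and no $\omega$-ray in $H'-Y$ starts in $Z_i$. But every $\omega$-ray from $X$ has a tail in $C(X,\omega)\subseteq H^\circ$ that starts in $Z_i$. This gives (a).

Third, we turn some of the $P_j'$ into new members. Let $F$ be the component of $H-W$ that contains an $\omega$-region. By (a) it avoids $X$, so $F\subseteq C(X,\omega)$. The strings in (b) therefore avoid $F$ up to $Y$, and run in $F$ afterwards. Let $D$ be the digraph on $W\cup F$ in which the edges of $H[F]$ are directed both ways and the $W$--$F$ edges are directed towards $F$. \autoref{lem:menger} applies to $D$ and an $\omega$-ray in $F$. The set $W$ is cut by a finite set, as $\omega\notin\partial W$, and $Y$ is linked.

Choose $J\subseteq W\sm Y$ with at most one vertex from each $P'_j$, such that $Y\cup J$ is linked in $D$ and these properties are lost whenever a vertex is added to $J$ or is replaced by a later vertex of the same $P'_j$. This is possible because each vertex of $P_j'$ is followed by only finitely many others. Let $P_j''$ be the initial segment of $P_j'$ ending in $J$, or empty if $P_j'$ avoids $J$. Put $W':=W\sm(Y\cup\bigcup_jV(P''_j))$. By the choice of $J$, no set $Y\cup J\cup\{w\}$ with $w\in W'$ is linked. By \autoref{lem:menger}(ii), the set $Y\cup J\cup W'$ is thus cut in $D$ by a set $Y^*$ of size $|Y\cup J|$. It consists of one vertex from each of the rays linking $Y\cup J$.

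Extend the members of $\cP$ to $Y$ as in (b). Then extend them, and the non-empty $P_j''$, along the linking rays to $Y^*$. The resulting family is extendable. An $\omega$-ray from $X$ has a last vertex in $W$, after which it runs in $F$. If this vertex is not on any $P''_j$, it lies in $Y\cup W'$ and the ray meets $Y^*$. This proves the claim.
\end{claimproof}

Fix a defining sequence $X_0,X_1,\dots$, and let $\cP_0$ be $\{P\}$ or empty. Obtain $\cP_{n+1}$ by applying the claim to $\cP_n$ and $X_n$, and then prolonging the members, keeping the family extendable, until each meets some $X_m$ with $m>n$. In the limit we obtain a family of disjoint $\Sigma$--$\omega$~strings.

Consider $k$ disjoint $\omega$-rays that meet only finitely many of these strings. For large $n$, each of the rays meets $X_n$, and every string that they meet has been begun in $\cP_n$. So each ray contains one of the tips provided by the claim in step $n$. These tips lie on distinct strings, so the rays meet at least $k$ strings.
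\end{proof}

\section{From one end to many}\label{sec:many}

Now let $\Psi$ be a set of undominated ends of $H$, disjoint from $\Sigma$. Rays in ends from $\Psi$ are called $\Psi$-rays.

\begin{lemma}\label{lem:many}
If all ends in $\Psi$ are supplied, then there is a $\Psi$-tight family of disjoint $\Sigma$--$\Psi$~strings.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected. Let $U_0$ consist of one vertex, and let $U_{n+1}$ be an envelope of $N[U_n]$. Then $\bigcup_nU_n=V(H)$. Moreover, $\partial U_n\cap\Psi=\emptyset$ by induction: if $\omega\in\Psi$ lives in the component $C$ of $H-U_n$, then none of the finitely many vertices in $N(C)$ dominates $\omega$, so $\omega\notin\partial N[U_n]$.

Well-order $V(H)$ so that every $U_n$ is an initial segment. We go through the vertices and build a growing family of disjoint strings. A vertex is \emph{alive} if it starts a $\Psi$-ray that avoids the current family, and \emph{dead} otherwise. When we reach a dead vertex, we do nothing. When we reach an alive vertex $x$, with $x\in U_n$ and $n$ minimal, we add a \emph{batch}: an $\omega$-tight family of disjoint $\Sigma$--$\omega$~strings for some $\omega\in\Psi$ that has no batch yet. We ensure that
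\begin{equation}\label{eq:kill}
\parbox{0.82\textwidth}{the batch kills $x$, and for each component $C$ of $H-U_n$ that it meets, it kills an alive vertex in $N(C)$.}
\end{equation}

Let $\cT$ be the family when we reach $x$. Each component of $H-U_n$ lies in one component of $H-U_m$ for each $m\le n$, so by~\eqref{eq:kill} it meets only finitely many earlier batches. If $\omega\in\Psi$ and a batch belongs to another end, then some $\omega$-region avoids this batch, by \autoref{lem:closure}(i). Hence every $\omega\in\Psi$ without a batch has a region $C_\omega$ that avoids $\cT$ and lies in a component of $H-U_n$. Let $K$ be the component of $H-\cT$ containing $x$. All its vertices are alive, and the ends of its $\Psi$-rays have no batches.

Suppose first that all $\Psi$-rays in $K$ lie in the same end $\omega$. Apply \autoref{lem:one} in $H[C_\omega]$ to obtain the batch. It meets every $\omega$-ray and so kills all of $K$. The component $C$ of $H-U_n$ containing the batch meets $K$, and therefore so does $N(C)$. This gives~\eqref{eq:kill}.

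Otherwise $K$ contains a double ray $Z$ whose tails lie in distinct ends $\omega_1,\omega_2\in\Psi$. Choose $Z$ at minimum distance from $x$ in $K$, and let $z\in Z$ be nearest to $x$. We claim that every $\Psi$-ray $Q\subseteq K$ starting at $x$ contains $z$. Suppose not, let $P$ be a shortest $x$--$z$ path in $K$, and let $p$ precede $z$ on $P$. If $Q$ meets $Z$, first in $z'$ say, then $P\cup Qz'$ contains a $z$--$z'$ path through $p$ with interior outside $Z$, and we substitute it for $zZz'$. If $Q$ avoids $Z$, then $P\cup Q$ contains a ray from $z$ through $p$ with a tail in $Q$, and we combine it with a half of $Z$ that lies in a different end. In both cases we obtain a double ray nearer to $x$, a contradiction.

Some $\omega_1$-region avoids both $\cT$ and the half of $Z$ that runs from $z$ to $\omega_2$. As this region contains a $\Sigma$-lead, $K$ contains a $\Sigma$--$\omega_2$~string through $z$. Let $P'$ be an initial segment of it that contains $z$, such that the tip of $P'$ and the rest of the string lie in $C_{\omega_2}$. Apply \autoref{lem:one} to $P'$ in $H[C_{\omega_2}]\cup P'$ to obtain the batch, and let $T\subseteq K$ be the member extending $P'$. The batch kills all vertices of $T$. It also kills every vertex that can be reached from $x$ in $K-z$, so in any case it kills $x$. If it meets a component $C$ of $H-U_n$, then so does $T$. Either $T$ meets $N(C)$, or $z\in C$ and a path from $x$ to $z$ in $K$ meets $N(C)$ before $z$. This gives~\eqref{eq:kill}.

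In the end every $\Psi$-ray meets our family. A settled $\Psi$-ray therefore lies in an end with a batch. As each batch is tight for its own end, the whole family is $\Psi$-tight.
\end{proof}

The following consequence lets us replace a tight family by one whose members all reach $\Psi$.

\begin{proposition}\label{prop:tighten}
Suppose that $H$ contains a $\Psi$-tight family $\cW$ of disjoint strings beginning in $\Sigma$. Then it contains a $\Psi$-tight family of disjoint $\Sigma$--$\Psi$~strings.
\end{proposition}
\begin{proof}
Call $\cV\subseteq\cW$ \emph{rigid} if its members terminate in $\Psi$, and any $k$ disjoint $\Psi$-rays that each meet $\bigcup\cV$ infinitely often together meet at least $k$ members of $\cV$. The union of a chain of rigid families is rigid, since finitely many of its members lie in one family of the chain. Let $\cV$ be a maximal rigid family and $H':=H-\cV$. Then $\cW\sm\cV$ is $\Psi$-tight in $H'$.

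Suppose that an end $\omega\in\Psi$ of $H'$ has a region that meets only finitely many members of $\cW\sm\cV$. Let $\cV_\omega$ consist of the members with a tail in $\omega$. These terminate in $\omega$. By tightness, any $k$ disjoint $\omega$-rays in $H'$ meet at least $k$ members of $\cV_\omega$, so in particular $\cV_\omega\neq\emptyset$. A ray that meets $\bigcup\cV$ finitely often and $\bigcup\cV_\omega$ infinitely often has a tail in $\omega$. Hence $\cV\cup\cV_\omega$ is rigid, a contradiction.

So every region of an end $\omega\in\Psi$ of $H'$ meets infinitely many members of $\cW\sm\cV$, and thus contains one. Hence $\omega$ is supplied in $H'$. Let $\cT$ be given by \autoref{lem:many} in $H'$. Every $\Psi$-ray meets $\bigcup\cV$ infinitely often or has a tail in $H'$, so $\cV\cup\cT$ is $\Psi$-tight in $H$.
\end{proof}

\section{Sink sets and supplies}\label{sec:sink}

From now on we list vertices and ends separately. A \emph{web} $\Gamma=(G,A,B,\cA,\cB)$ consists of a graph $G=(V,E)$, sets $A,B\subseteq V$, and disjoint sets $\cA,\cB$ of ends, such that $A$ contains all vertices dominating an end in $\cA$, and $B$ contains all vertices dominating an end in $\cB$. A string is \emph{proper} if no vertex except its first lies in $A$ and no vertex except its last lies in $B$. The \emph{tracks} of $\Gamma$ are the proper $(A\cup\cA)$--$(B\cup\cB)$~strings. A \emph{$\cB$-ray} is a ray that avoids $A\cup B$ and lies in an end from $\cB$, and \emph{$\cA$-rays} are defined likewise.

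For $R\subseteq V\sm A$ put $S(R):=N(R)\cup(B\sm R)$. The pair $(R,\cW)$ is a \emph{sink set} if $\cW$ is a family of disjoint proper strings in $G[R\cup S(R)]$, all terminating in $B\cup\cB$, such that
\begin{enumerate}[label=(S\arabic*)]
\item every vertex of $S(R)$ is the first vertex of a member of $\cW$, and
\item $\cW$ is $\cA$-tight in $G[R\sm B]$.
\end{enumerate}
Nothing is required of the way in which the members inside $R$ begin. The members starting in $S(R)$ have no tail in $\cA$, so settled $\cA$-rays avoid them. The \emph{trivial} sink set has $R=\emptyset$, and its members are the vertices of $B$. We write $\Gamma/R$ for the web $(G-R,A,S(R),\cA,\cB)$.

\begin{lemma}\label{lem:sink}
Every web $\Gamma$ has a sink set $(R,\cW)$ such that $\Gamma/R$ has only the trivial sink set.
\end{lemma}
\begin{proof}
Put $(R,\cW)\le(R',\cW')$ if $R\subseteq R'$ and each member of $\cW$ is a terminal segment of a member of $\cW'$. Consider a chain $(R_\alpha,\cW_\alpha)$. Let $R:=\bigcup_\alpha R_\alpha$, and let $\cW$ consist of the limits of the growing members. We have $S(R_\alpha)\subseteq R\cup S(R)$ for all $\alpha$, and each vertex of $S(R)$ lies in $S(R_\alpha)$ for all large $\alpha$. So $\cW$ lies in $G[R\cup S(R)]$ and satisfies (S1).

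For (S2), take $k$ disjoint settled $\cA$-rays in $R$, and let $j$ of them have a tail in some $R_\alpha$. Choose $\alpha$ so large that these $j$ rays have tails in $R_\alpha$ and all others start in $R_\alpha$. Suitable tails of the former meet at least $j$ members of $\cW_\alpha$ that do not start in $S(R_\alpha)$. The others leave $R_\alpha$, so they meet $k-j$ members that do. Thus $(R,\cW)$ is a sink set.

By Zorn's lemma there is a maximal sink set $(R,\cW)$. Put $S:=S(R)$, and let $(R',\cW')$ be a sink set of $\Gamma/R$. The set $S(R\cup R')$ in $\Gamma$ equals the set $S(R')$ in $\Gamma/R$. Obtain $\cW''$ from $\cW\cup\cW'$ by concatenating each member of $\cW'$ that ends in a vertex of $S$ with the member of $\cW$ starting there. Then $(R\cup R',\cW'')$ satisfies (S1).

The vertices of $S$ lie on distinct members of $\cW''$, so a settled $\cA$-ray in $R\cup R'$ has a tail in $R$ or in $R'\sm S$. Tails of the first kind meet enough members of $\cW$ that do not start in $S$, and tails of the second kind meet enough members of $\cW'$. All these lie in distinct members of $\cW''$, which gives (S2). By maximality, $R'=\emptyset$.
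\end{proof}

A \emph{supply} of a web is a family of disjoint proper $(A\cup\cA)$-leads, possibly trivial, that covers $A\cup B$. A set $F$ of vertices is \emph{small} if $\partial F\cap\cB=\emptyset$. Members of a supply are small, and by \autoref{lem:closure}(i) so is the union of all members that meet a given small set.

\begin{lemma}\label{lem:augment}
Let $\cP$ be a supply of a web that has only the trivial sink set. Let $Q$ be a $\cB$-ray that avoids $\cP$, let $\omega$ be its end, and let $C$ be an $\omega$-region. Then there are a supply $\cP'$ and an initial segment $Q_0$ of $Q$ ending in $C$ such that $Q_0$ lies on one member of $\cP'$, and the union of the members of $\cP\mathbin{\triangle}\cP'$ is small and contained in $C\cup Q_0$.
\end{lemma}
\begin{proof}
We encode $\cP$ as a matching, as in the usual reduction of Menger's theorem to K\H{o}nig's. A vertex is \emph{free} if it is not on $\cP$. For $w\in V\sm A$ let $\pi(w)$ be the predecessor of $w$ on its member of $\cP$, and let $\pi(w):=w$ if $w$ is free. Then $\pi\colon V\sm A\to V\sm B$ is injective, and the vertices outside its image are the tips of $\cP$. Tips outside $B$ are \emph{loose}.

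Let $D$ be the digraph on $V\sm B$ with an edge from $u$ to $\pi(w)\ne u$ whenever $w\in N[u]\sm A$. A directed path or ray $\dots u_{i-1}u_i\dots$ in $D$ has a \emph{trace}, obtained by inserting $w_i:=\pi^{-1}(u_i)$ between $u_{i-1}$ and $u_i$. Consecutive terms of the trace are equal or adjacent in $G$. For finite $X\subseteq V$ put $X^+:=(X\cup\pi(X\sm A))\sm B$. If a directed path avoids $X^+$, then its trace avoids $X$.

Edges of $G$ between free vertices occur in $D$ in both directions, so $Q$ is an out-ray of $D$. It is undominated: for $u\in V\sm B$ there is a finite $X\not\ni u$ with $u\notin C(X,\omega)$, and then $X^+-u$ cuts $u$. Also, the vertex set of any out-ray approaching $Q$ converges to $\omega$ in $G$. Indeed, for each finite $X$, a tail of the ray and a path from this tail to a late vertex of $Q$ avoid $X^+$.

An \emph{inlet} is a directed path in $D$ that starts at a loose tip, or an in-ray of $D$ whose vertex set converges in $G$ to an end in $\cA$. Write $C=C(X_0,\omega)$, and choose a finite $X\supseteq X_0$ such that $C':=C(X,\omega)$ avoids all members of $\cP$ that meet $X_0$.

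\begin{claim}\label{clm:inlet}
Some inlet avoids $X^+$ and ends in $Q\cap C'$.
\end{claim}
\begin{claimproof}
Suppose not. We construct a non-trivial sink set. Let $Y$ be a smallest set cutting $X^+$ from $Q$ in $D$, and put $U:=\far(Y)$. The set $U$ avoids $X^+$, and from each of its vertices a path in $U$ leads to $Q\cap C'$. Hence $U$ contains no inlet, and in particular no loose tip. So $\pi$ maps $R:=\pi^{-1}(U)\subseteq V\sm A$ bijectively onto $U$, and $R$ contains a tail of $Q$. Every in-neighbour of a vertex of $U$ lies in $U\cup Y$, so $N[R]\sm B\subseteq U\cup Y$.

By \autoref{lem:menger} there are disjoint out-rays $u_0u_1\dots$ approaching $Q$, one from each $u_0\in Y$, with $u_i\in U$ for $i\ge1$. Let $F$ be the set of their vertices. It is empty or converges to $\omega$. Define $\rho(u_{i-1}):=\pi^{-1}(u_i)$ along these rays, and $\rho(u):=\pi^{-1}(u)$ for $u\in U\sm F$. Then $\rho\colon U\cup Y\to R$ is a bijection with $\rho(u)\in N[u]$. It follows that $U\cup Y=N[R]\sm B$.

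Thus $\rho$ gives a successor to each vertex of $N[R]\sm B$ and a predecessor to each vertex of $R$. It divides $R\cup S(R)$ into fixed points, finite cycles and proper strings, where we count the vertices of $B\sm R$ as trivial strings. Let $\cW$ be the family of these strings. It satisfies (S1). Outside $F$, the map $\rho$ fixes the free vertices and follows the members of $\cP$, which have tips. Hence every cycle meets $F$, and a string without a last vertex meets $F$ infinitely often on its way out and so terminates in $\omega$. All other strings end in $B$.

It remains to check (S2). Suppose that disjoint $\cA$-rays $Q_1,\dots,Q_k$ in $R$ meet fewer than $k$ members of $\cW$. By \autoref{lem:closure}(i) applied to $F$, we may pass to tails that avoid the cycles. Let $Z$ be the vertex set of the $Q_i$ and of the members that they meet. Define $\nu\colon Z\to Z$ by mapping each vertex of a ray $Q_i$ to the next vertex of that ray, and fixing all other vertices. Then $\varphi:=\nu\circ\rho$ is an injection from $Z\sm B$ to $Z$, and the first vertices of the $Q_i$ are not in its image. Their $k$ forward orbits under $\varphi$ are therefore disjoint and repeat no vertex.

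An orbit that meets $\bigcup_iQ_i$ only finitely often contains a terminal segment of one of the members in $Z$, and fewer than $k$ orbits can do so. So some orbit $v_0,v_1,\dots$ meets some $Q_i$ infinitely often. In the sequence $v_0,\rho(v_0),v_1,\rho(v_1),\dots$ consecutive terms are equal or adjacent, and no vertex occurs more than twice. For each finite set of vertices, the sequence thus eventually stays in one component of the remaining graph. Hence $\{v_0,v_1,\dots\}$ converges to the end of $Q_i$, which lies in $\cA$ and differs from $\omega$. For large $n$ we thus have $v_n\in U\sm F$. So $\pi(\rho(v_n))=v_n$, and $D$ has an edge from $v_{n+1}$ to $v_n$. This gives an inlet in $U$, a contradiction.
\end{claimproof}

The trace of the inlet from the claim lies in $C'$, and it is small. Stop the inlet at its first vertex on $Q$, let $Q_0$ be the initial segment of $Q$ up to this vertex, and continue the inlet backwards along $Q_0$ to the first vertex $x$ of $Q$. Along the resulting path or in-ray $\dots u_{i-1}u_i\dots x$ put $\pi'(w_i):=u_{i-1}$, and let $\pi':=\pi$ elsewhere. Then $\pi'\colon V\sm A\to V\sm B$ is injective and $\pi'(w)\in N[w]$. Its image is that of $\pi$ without $x$, with the first vertex of the inlet added if there is one.

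From each vertex outside the image of $\pi'$, iterate $\pi'$ for as long as possible. If this stops, it does so in $A$. If not, it eventually follows a member of $\cP$ backwards, or it meets the trace of the inlet infinitely often. In both cases it yields a ray in an end from $\cA$. So we obtain disjoint proper $(A\cup\cA)$-leads covering $B$, and the lead with tip $x$ contains $Q_0$. Adding trivial leads at the uncovered vertices of $A$ gives a supply $\cP'$.

Only those members of $\cP$ that meet the trace of the inlet have changed. They meet $C'$, so they avoid $X_0$ and lie in $C$, and their union is small. The new members lie in the union of these, the trace and $Q_0$.
\end{proof}

\begin{lemma}\label{lem:supply}
If a web has a supply and only the trivial sink set, then it has a supply that meets every $\cB$-ray.
\end{lemma}
\begin{proof}
We first deal with the rays that start in a small set.

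\begin{claim}\label{clm:level}
Let $\cP$ be a supply, and let $U$ be a small set of finite adhesion. Then there is a supply $\cP'$ that meets every $\cB$-ray starting in $U$, such that all members of $\cP$ meeting $U$ belong to $\cP'$ and the members of $\cP\mathbin{\triangle}\cP'$ have small union.
\end{claim}
\begin{claimproof}
We proceed transfinitely. While some $\cB$-ray $Q$ starts in $U$ and avoids the current supply, apply \autoref{lem:augment} with the component of $G-U$ in which the end of $Q$ lives. No member that meets $U$ is ever removed, and each step covers a new vertex of $U$.

If a step adds or removes a member that meets a component $C$ of $G-U$, then $Q_0$ meets $C$. So $Q_0$ contains a vertex of $N(C)$, which was free before and stays covered from then on. Each $C$ is thus affected by only finitely many steps. Hence, at a limit stage, the members that are eventually present form a supply, and the process can be continued until it stops. Every end in $\cB$ lives in some $C$, and only finitely many small changes meet $C$. So the total change is small.
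\end{claimproof}

Call $M\subseteq V$ \emph{closed} if $N(M\sm B)\subseteq M$. A $\cB$-ray that meets a closed set is contained in it.

\begin{claim}\label{clm:block}
Let $\cP$ be a supply and $v\in V$. Then there are a closed set $M\ni v$ and a supply $\cP'$ that meets every $\cB$-ray in $M$, such that every member of $\cP\cup\cP'$ that meets $M$ lies in $M$, and $\cP$ and $\cP'$ agree outside $M$.
\end{claim}
\begin{claimproof}
Put $U_0:=\{v\}$ and $\cP_0:=\cP$. Given a small set $U_n$ of finite adhesion, obtain $\cP_{n+1}$ from $\cP_n$ by \autoref{clm:level}. Let $K_n$ be the union of the components of $G-\cP_{n+1}$ that meet $U_n$.

The sets $N[K_n]$ and $N(U_n\sm B)$ are small. To see this, let $\omega\in\cB$ live in the component $C$ of $G-U_n$. Only the finitely many components $K$ of $K_n$ that meet $N(C)$ can have $N[K]\cap C\neq\emptyset$. They avoid $A\cup B$ and contain no $\cB$-ray, so $\omega\notin\partial N[K]$ by \autoref{lem:closure}(ii). Similarly, none of the finitely many vertices in $N(C)\sm B$ dominates $\omega$.

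Take the union of $U_n$, $N(U_n\sm B)$, $N[K_n]$ and the members of $\cP_n\mathbin{\triangle}\cP_{n+1}$, and add all members of $\cP_{n+1}$ that meet this union. The result is small. Let $U_{n+1}$ be an envelope of it.

The set $M:=\bigcup_nU_n$ is closed. A member of $\cP_n$ that meets $U_n$ lies in $U_{n+1}$ and belongs to all later supplies. Let $\cP'$ consist of these members, for all $n$, and of the members of $\cP$ that avoid $M$. A member of $\cP$ that meets $M$ lies in $M$, whether it is ever removed or not. So $\cP'$ is a supply. A $\cB$-ray in $M$ starts in some $U_n$ and therefore meets $\cP_{n+1}$. Its first vertex on $\cP_{n+1}$ lies in $U_n\cup N(K_n)\subseteq U_{n+1}$, and so on a member of $\cP'$.
\end{claimproof}

If $M$ is closed, then the web induced on $G-M$ has only the trivial sink set too. Indeed, any neighbour in $M$ of a set $R\subseteq V\sm M$ lies in $B$. So a sink set in $G-M$ becomes one in $G$ when we add the vertices of $B\cap M$ as trivial strings.

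Now apply \autoref{clm:block}, keep the members of $\cP'$ in $M$, delete $M$, and repeat transfinitely until no vertex is left. At every stage the set of deleted vertices is closed, and the remaining members of the original supply form a supply of the remaining web. The members that we keep form a supply, and each $\cB$-ray meets one of them in the first set $M$ that it meets.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

A \emph{solution} of a web consists of a partition of $V$ into possibly empty sets $L$, $S$ and $R$, and a family $\cT$ of disjoint tracks, such that
\begin{enumerate}[label=(T\arabic*)]
\item there is no $L$--$R$ edge, and $A\cap R=\emptyset=B\cap L$;
\item $\cT$ covers $S$, and each track in $\cT$ lies in $L$, lies in $R$, or has exactly one vertex in $S$ and runs in $L$ before it and in $R$ after it;
\item $\cT$ is $\cB$-tight in $G[L\sm A]$ and $\cA$-tight in $G[R\sm B]$.
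\end{enumerate}
We deduce \autoref{thm:main} from the following structure theorem.

\begin{theorem}\label{thm:solution}
Every web has a solution.
\end{theorem}
\begin{proof}
If $\cA=\cB=\emptyset$, take $\cT$ and its transversal $S$ from \autoref{thm:AB}, and let $L$ be the set of vertices that can be reached from $A$ in $G-S$. This gives a solution.

Let $\Gamma$ be any web, let $(R,\cW)$ be given by \autoref{lem:sink}, and put $S:=S(R)$ and $L:=V\sm(R\cup S)$. We show that $\Gamma$ has a solution provided that $\Gamma_0:=(G-R,A,S,\cA,\emptyset)$ has one. This suffices. It settles all webs with $\cA=\emptyset$, hence by reversing all strings all webs with $\cB=\emptyset$, and hence all webs.

So let $(L',S',R',\cT')$ be a solution of $\Gamma_0$. Then $S'=N_{G-R}(R')\cup(S\sm R')$: one inclusion is (T1), and the other holds because the track through a vertex of $S'$ ends there or continues in $R'$. The tracks of $\cT'$ in $R'$, together with the terminal segments of the other tracks from $S'$ onwards, therefore make $R'$ a sink set of $\Gamma/R$. So $R'=\emptyset$, and $\cT'$ covers $S'=S$. Adding trivial leads to $\cT'$ gives a supply of $\Gamma/R$. By \autoref{lem:supply}, some supply $\cP$ of $\Gamma/R$ meets all $\cB$-rays of $\Gamma/R$.

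Let $\cP_S$ and $\cW_S$ consist of the members of $\cP$ and $\cW$ that meet $S$. Concatenating them gives a family $\cT_S$ of disjoint tracks that cross $S$ as in (T2) and cover it.

Obtain $H_L$ from $G[L]-\cP_S$ by deleting all edges at vertices of $A$ except those on members of $\cP$. No vertex of $L$ dominates an end in $\cB$. The members of $\cP$ have no tails in $\cB$, so every ray of $H_L$ in an end from $\cB$ meets infinitely many of them. Thus $\cP\sm\cP_S$ is $\cB$-tight in $H_L$. By \autoref{prop:tighten}, $H_L$ contains a $\cB$-tight family $\cT_L$ of disjoint $(A\cup\cA)$--$\cB$~strings. These are tracks, as the vertices of $A$ have degree at most~$1$ in $H_L$.

Similarly, obtain $H_R$ from $G[R]-\cW_S$ by deleting all edges at vertices of $B$ except those on members of $\cW$. No vertex of $R$ dominates an end in $\cA$, and $\cW\sm\cW_S$ is $\cA$-tight in $H_R$ by (S2). We apply \autoref{prop:tighten} to the reversed strings, with $\Sigma=B\cup\cB$ and $\Psi=\cA$. This yields an $\cA$-tight family $\cT_R$ of disjoint tracks in $H_R$.

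The family $\cT:=\cT_L\cup\cT_S\cup\cT_R$ satisfies (T2), and (T1) is clear. A settled $\cB$-ray in $L$ avoids $\cP_S$ and so lies in $H_L$. A settled $\cA$-ray in $R$ avoids $\cW_S$ and so lies in $H_R$. This gives (T3).
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
The vertices and the ends in $\hat A$ and $\hat B$ form a web, whose tracks are the $\hat A$--$\hat B$~tracks. We denote it by $(G,A,B,\cA,\cB)$ and take a solution $(L,S,R,\cT)$. A track that avoids $S$ either lies in $L$ and terminates with a $\cB$-ray, or lies in $R$ and begins with an $\cA$-ray. By (T2), a track of $\cT$ that meets a $\cB$-ray in $L$ infinitely often lies in $L$ and terminates in the same end.

We use the following observation. Let $H\subseteq G[L\sm A]$, let $\eta\in\cB$ be an end of $H$, and let $\cT_\eta$ be a finite set of tracks in $\cT$ that each have a tail in $\eta$. Suppose that every $\eta$-ray has a tail that meets no track in $\cT\sm\cT_\eta$. Then
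\begin{equation}\label{eq:trans}
\parbox{0.82\textwidth}{for every finite $X\subseteq V(H)$, some transversal of $\cT_\eta$ meets all $\eta$-rays of $H$ that start in $X$.}
\end{equation}
Indeed, we may assume that $X$ contains the first vertices of those tails. By (T3), there are at most $|\cT_\eta|$ disjoint $\eta$-rays. By \autoref{lem:menger}, $X$ is cut by at most $|\cT_\eta|$ vertices, and one of them lies on each of the tails.

Let $\cF$ be a finite set of tracks. On each track in $\cF$ that meets $S$, select a vertex of $S$. From each other track take a $\cB$-ray in $L$ or an $\cA$-ray in $R$. Let $\cQ$ consist of those of the rays in $L$ that meet only finitely many tracks of $\cT$, shortened so that they are settled. Let $H$ be the union of the rays in $\cQ$ and, for each track of $\cT$ that they meet, its terminal segment from the first vertex that lies on one of them. Each end $\eta$ of $H$ lies in $\cB$ and satisfies the assumptions of~\eqref{eq:trans}, where $\cT_\eta$ consists of those of these tracks whose segment lies in $\eta$. So we can meet all rays in $\cQ$ by selecting one vertex from each of finitely many tracks of $\cT$ in $L$. We do the same in $R$. Each remaining ray meets infinitely many tracks of $\cT$, so we can select a vertex on it from a track not used so far. The selected vertices extend to a transversal of $\cT$ that meets all of $\cF$.

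Next, let $\cT'$ be any family of disjoint tracks. Every finite subfamily of $\cT'\sm\cT$ is met by a transversal of $\cT$, at vertices that lie on distinct tracks of $\cT\sm\cT'$. So $|\cT'\sm\cT|\le|\cT\sm\cT'|$ if the right-hand side is finite. If it is infinite, the inequality holds because tracks are countable and every track in $\cT'\sm\cT$ meets one in $\cT\sm\cT'$. Thus $\cT$ is strongly maximal.

Finally, suppose that the pair is dispersed. Let $\eta$ be an end of $H:=G[L\sm A]$ contained in $\omega\in\cB$, and let the finite set $X_\omega$ meet all tracks with a tail in $\omega$. The set $\cT_\eta$ of tracks in $\cT$ with a tail in $\eta$ is finite. Every $\eta$-ray meets only finitely many tracks of $\cT$. Otherwise one of them would avoid $X_\omega$ and meet a tail of the ray that avoids $X_\omega$, and switching to this tail would give a track to $\omega$ that avoids $X_\omega$. So~\eqref{eq:trans} applies.

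By~\eqref{eq:cut} in $G[L]$, there is a finite set that meets every track in $L$ with a tail in $\eta$ strictly after a vertex of $X_\omega$, and hence in a vertex of $H$. So some transversal of $\cT_\eta$ meets all these tracks. The union of $S$ and these transversals, over all $\eta$ and over their counterparts in $R$, meets every track. It contains at most one vertex from each track in $\cT$, so it extends to a transversal of $\cT$.
\end{proof}

\section{An application: Halin's ray theorem}\label{sec:application}

Halin~\cite{halin65} proved that a graph with $n$ disjoint rays for every $n\in\N$ contains infinitely many disjoint rays. Like Menger's theorem, this is a statement about cardinals, and it would follow from the existence of a strongly maximal family. For undominated ends, and so for all locally finite graphs, we obtain such a family together with a dual witness.

\begin{corollary}\label{cor:halin}
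Let $\Psi$ and $\Psi'$ be disjoint sets of undominated ends of a graph.
\begin{enumerate}
\item There is a family $\cT$ of disjoint $\Psi$-rays such that every finite set of $\Psi$-rays is met by a transversal of $\cT$.
\item There is a family $\cT$ of disjoint $\Psi'$--$\Psi$ double rays such that every finite set of such double rays is met by a transversal of $\cT$.
\end{enumerate}
Both families are strongly maximal.
\end{corollary}
\begin{proof}
For (ii), apply \autoref{thm:main} to $\Psi'$ and $\Psi$. For (i), attach a new leaf to every vertex and apply it to the set of these leaves and $\Psi$. Tracks then correspond to $\Psi$-rays, and a leaf in a transversal can be replaced by its neighbour.
\end{proof}

We close with three examples that mark the limits of \autoref{thm:main}.

\begin{example}\label{ex:dom}
The dominating vertices are needed. Attach a leaf to every vertex of $K_{\aleph_0}$, let $A$ be the set of leaves, and let $B$ consist of the unique end. In any family of disjoint $A$--$B$~tracks, each track can be replaced by two. So no such family is strongly maximal.
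\end{example}

\begin{example}\label{ex:common}
The sets must not share an end. Let $G$ be the Cartesian product of a ray and a path on three vertices, and let $A$ and $B$ both consist of its unique end. The tracks are the double rays, and no two of them are disjoint. But there are four without a common vertex: the middle rail joined to either outer rail, and the two outer rails joined across two different rungs.
\end{example}

\begin{example}\label{ex:digraph}
The theorem fails for digraphs, with ends and tracks as in~\cite{reich}. Let $D$ be the digraph on $\N\times\N$, where $\N=\{1,2,\dots\}$, with edges from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. Let $A:=\{1\}\times\N$, and let $B$ consist of the ends of the columns $\{i\}\times\N$ with $i\ge2$. There are no in-rays and no dominating vertices, and every out-ray that sends infinitely many disjoint paths to a column has a tail in a column. So passing to Reich's sets $\lfloor A\rfloor$ and $\lceil B\rceil$, the analogues of $\hat A$ and $\hat B$, adds no tracks.

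For every $n$ there are $n$ disjoint tracks: for $j\le n$, follow row $j$ to column $n+2-j$ and then follow that column. Now consider a family of disjoint tracks, one of which starts in row $j$ and has a tail in column $i$. Every track of the family that starts in a later row stays to the left of this one, and so has a tail in one of the first $i-1$ columns. Hence the family has fewer than $i+j$ members. So all families of disjoint tracks are finite, and none is strongly maximal.
\end{example}

\end{document}
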